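\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\B}{{\mathbb B}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\dt}{\delta_{\mathrm{tor}}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Sharp spectral bounds on arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
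Laugesen and Siudeja showed that the ball maximizes eigenvalue sums of the Laplacian among starlike domains, after normalization by volume and a geometric factor $\max\{G_0,G_1\}$. We remove the starlike hypothesis and find the best possible factor, up to a dimensional constant. On every open set of finite volume the factor $1+C_d\delta$ suffices, where $\delta$ is the Faber--Krahn deficit, and no factor below $1+\delta$ can work. The constant is independent of the number of eigenvalues, so the bound passes to the heat trace and the spectral zeta function.

On starlike domains we also show that $G_1$ can be discarded, and $G_0$ strictly reduced, in all sums longer than a dimensional threshold. Both results have Neumann analogues.
\end{abstract}

\maketitle

\section{\bf Introduction}

If a drum has nearly the lowest fundamental tone that its area permits, how high can its overtones be? We will answer this question for averages of overtones, by an estimate that does not deteriorate as more of them are included.

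Let $\Omega\subset\R^d$, $d\ge2$, be an open set of finite volume $V$, with Dirichlet eigenvalues
\[
0<\lambda_1\le\lambda_2\le\lambda_3\le\dots .
\]
Laugesen and Siudeja \cite{LS14} proved that among starlike domains, the centered ball maximizes
\[
\sum_{j=1}^n\Phi(\lambda_jV^{2/d}/G),\qquad G=\max\{G_0,G_1\},
\]
for each $n$ and each concave increasing $\Phi$. For a plane domain of area $A$ and outward normal $\nu$, their factors are
\[
G_0=\frac1{2\pi}\int_{\partial\Omega}\frac{ds}{x\cdot\nu},\qquad G_1=\frac{2\pi}{A^2}\int_\Omega|x|^2\,dx .
\]
In higher dimensions $G_1$ depends on an auxiliary homeomorphism of the sphere.

What is the smallest factor that can stand in place of $G$? Taking $n=1$ shows it is at least $1+\delta$, where $\delta\ge0$ is the relative amount by which $\lambda_1$ exceeds its value on a ball of the same volume. We show that this obstruction is the only one, up to a constant. Here are the results in the plane, where $\mathbb D$ is the unit disk and $\delta=\lambda_1A/\pi j_{0,1}^2-1$.

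\begin{theorem}[Dirichlet in $2$ dimensions]\label{th:plane}
There are absolute constants $C$ and $N$ with the following properties. For every plane open set of finite area, every $n\ge1$ and every concave increasing $\Phi:(0,\infty)\to\R$,
\[
\sum_{j=1}^n\Phi\Big(\frac{\lambda_jA}{1+C\delta}\Big)\le\sum_{j=1}^n\Phi\big(\pi\lambda_j(\mathbb D)\big).
\]
Among Lipschitz-starlike domains, $(\lambda_1+\dots+\lambda_n)A/G_0$ is maximal for the centered disk whenever $n\ge N$.
\end{theorem}

Section~\ref{sec:main} gives the statements in all dimensions and for Neumann eigenvalues, and says what remains unproved.

\subsection*{Perturbations of the disk}
For the domain $\{r<1+P(\theta)\}$, the bound in \cite{LS14} involves the square of the $H^1$-norm of $P$. As observed there, Rayleigh's expansion of $\lambda_1$ involves only the $H^{1/2}$-norm. Corollary~\ref{co:perturb} closes that gap for all eigenvalue sums at once. For example, if $P=k^{-1}\cos k\theta$ and $k\to\infty$, then $G\to3/2$ while our factor is $1+O(1/k)$.

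\subsection*{Prior work, and the new methods}
The inequality $1+\delta\le G_0$ is due to P\'olya and Szeg\H{o} \cite{PS51} in the plane and to Freitas and Krej\v{c}i\v{r}\'{\i}k \cite{FK08} in higher dimensions.

For arbitrary open sets, the closest result is by Bucur, Lamboley, Nahon and Prunier \cite[Theorem~1.3]{BLNP}. Using free boundary regularity, they bound the total displacement of the eigenvalue cluster beginning at index $k$ by
\[
C_d\,k^{6+10/d}\,\gamma_k^{-1}\,\dt ,
\]
where $\gamma_k\le1$ is a spectral gap of the ball and $\dt$ is the deficit in torsional rigidity. Their estimate is two-sided. It implies our inequality \eqref{eq:main} for each fixed $n$, but with a constant that grows with $n$. What is new here is that the constant is independent of $n$, which is exactly what majorization requires. Baur \cite{B26} has recently computed second order expansions of the sums at the ball, again for fixed $n$.

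From \cite{LS14} we take the idea of transplanting the eigenfunctions of the ball along rays and averaging over the orthogonal group. That paper needs a volume preserving map, to keep the trial functions orthogonal. We give up both volume preservation and injectivity. Our map is essentially $x/\sqrt{h(x)}$, where $h$ is the harmonic function equal to $|x|^2$ on the boundary. The loss of orthogonality is shown to cost only a quadratic error, uniformly in $n$, and the linear error cancels by a Pohozaev identity. The quadratic error is then controlled by the quantitative Saint-Venant inequality of Brasco, De Philippis and Velichkov \cite{BDV15}.

\section{\bf The transformation, and geometric factors}

Write $\B_r$ for the centered ball of radius $r$, $\B=\B_1$ and $\Sp=\partial\B$. We use polar coordinates $x=r\xi$. Functions on $\Sp$ are extended to be constant on rays, and $\av f$ is the mean of $f$ over $\Sp$. For matrices, $\dagger$ is the transpose, $M:M'=\tr M^\dagger M'$, and $|M|$ is the Hilbert--Schmidt norm. Positive constants $C,c$ depend only on $d$ and may change from line to line.

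\subsection*{The geometric factors}
The torsion function $w\in H^1_0(\Omega)$ solves $-\Delta w=1$, and is extended by zero. The torsional rigidity is
\[
\Tor(\Omega)=\int w\,dx=\max_{v\in H^1_0(\Omega)}\int(2v-|\nabla v|^2)\,dx .
\]
In particular $\Tor(\B)=|\B|/d(d+2)$. A domain is \emph{Lipschitz-starlike} if it equals $\{r<R(\xi)\}$ for a positive Lipschitz function $R$ on $\Sp$.

When $|\Omega|=|\B|$, define
\[
\delta=\frac{\lambda_1(\Omega)}{\lambda_1(\B)}-1,\qquad
\dt=\frac{\Tor(\B)}{\Tor(\Omega)}-1,\qquad
G_0=\av{R^{d-2}+R^{d-4}|\nabla R|^2},
\]
the last only for Lipschitz-starlike domains. Extend the definitions by scale invariance. The deficits are nonnegative by the Faber--Krahn and Saint-Venant inequalities, and $G_0$ is the factor in \cite{LS14}. If $|\Omega|=|\B|$ and $F$ is radial on $\B$, then $\varphi(x)=F(x/R)$ satisfies
\begin{equation}\label{eq:PS}
\int_\Omega\varphi^2=\int_\B F^2,\qquad \int_\Omega|\nabla\varphi|^2=G_0\int_\B|\nabla F|^2 .
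\end{equation}
This is the reason that $1+\delta\le G_0$.

\subsection*{The transformation}
Let $g\in H^1_{loc}(\R^d)$ take values in $[\frac12,\frac32]$. Put
\[
\Omega_g=\{r<g\},\qquad s=\min\{r/g,1\},\qquad T(x)=s(x)\,\xi,\qquad \omega=|\nabla g|+|g-1| .
\]
Off $\Omega_g$ we have $r\ge\frac12$ and $T=\xi$. On $\Omega_g$ we have $T=x/g$, with Jacobian $J=(s/r)^{d-1}\partial_rs$, and
\begin{equation}\label{eq:DT}
|DT-I|+|J-1|\le C\omega .
\end{equation}
The Jacobian may change sign. Nevertheless one can change variables.

\begin{lemma}\label{le:change}
If $F$ is continuous on $\overline\B$ then
\begin{align}
\int_{\Omega_g}F(T)J\,dx&=\int_\B F\,dx,\label{eq:degree}\\
\int_{\Omega_g}F(T)^2\,dx&\le2\int_\B F^2\,dx+C\|F\|_\infty^2\int_{\Omega_g}\omega^2\,dx .\label{eq:L2}
\end{align}
\end{lemma}
\begin{proof}
On almost every ray, $s$ is locally absolutely continuous in $r>0$, tends to $0$ at the origin, equals $1$ for $r\ge\frac32$, and has derivative zero a.e.\ off $\Omega_g$. Integrating $F(s\xi)s^{d-1}\partial_rs$ along rays gives \eqref{eq:degree}. For \eqref{eq:L2}, multiply the inequality $1\le2J+(1-J)^2$ by $F(T)^2$ and integrate.
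\end{proof}

\section{\bf Main results}\label{sec:main}

\begin{theorem}[Dirichlet]\label{th:D}
For each $d\ge2$ there is a constant $C_d$ with the following property. Let $\Omega\subset\R^d$ be open with finite volume, and let $G_*$ be either $1+C_d\delta$ or $1+C_d\dt$. Then for every $n\ge1$,
\begin{equation}\label{eq:main}
\sum_{j=1}^n\lambda_j(\Omega)V^{2/d}\le G_*\sum_{j=1}^n\lambda_j(\B)|\B|^{2/d}.
\end{equation}
Hence the ball maximizes $\sum_{j=1}^n\Phi(\lambda_jV^{2/d}/G_*)$ for each concave increasing $\Phi:(0,\infty)\to\R$.
\end{theorem}

The choices $\Phi(a)=\log a$, $-a^{-s}$ and $-e^{-at}$ give bounds on eigenvalue products and on all partial sums of the zeta function and heat trace. For instance, let $Z_\Omega(t)=\sum_{j\ge1}\exp(-\lambda_jV^{2/d}t)$. Combining the theorem with Luttinger's upper bound \cite{L73} gives
\[
Z_\B\big((1+C_d\delta)t\big)\le Z_\Omega(t)\le Z_\B(t)\qquad\text{for all }t>0 .
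\]

Write $0=\mu_1<\mu_2\le\dots$ for the Neumann eigenvalues of a bounded Lipschitz domain.

\begin{theorem}[Neumann]\label{th:N}
On bounded Lipschitz domains, \eqref{eq:main} also holds with $\mu_j$ in place of $\lambda_j$ and with the same $G_*$. Hence the ball maximizes $\sum_{j=2}^n\Phi(\mu_jV^{2/d}/G_*)$ for each $n\ge2$ and each concave increasing $\Phi$.
\end{theorem}

On starlike domains, $G_*-1\le C_d(G_0-1)$. The next theorem removes the constant from this bound when either $n$ or $G_0$ is large.

\begin{theorem}[Starlike domains]\label{th:star}
There are constants $\theta<1$ and $N$, depending only on $d$, such that on every Lipschitz-starlike domain, \eqref{eq:main} and its Neumann analogue hold
\begin{enumerate}
\item[(i)] with $G_*$ replaced by $1+\theta(G_0-1)$, whenever $n\ge N$;
\item[(ii)] with $G_*$ replaced by $G_0$, for all $n\ge1$, whenever $G_0\ge N$.
\end{enumerate}
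\end{theorem}

The factor in (i) is strictly smaller than $G$ unless $\Omega$ is a centered ball. Theorem~\ref{th:plane} follows from the case $d=2$ of Theorems~\ref{th:D} and~\ref{th:star}.

\subsection*{Perturbations of the ball}
Let $P_k$ denote the component of $P$ in the spherical harmonics of degree $k$.

\begin{corollary}[Nearly spherical domains]\label{co:perturb}
If $\Omega=\{r<1+P(\xi)\}$ with $|P|\le\frac12$ and $|\nabla P|\le1$, then \eqref{eq:main} and its Neumann analogue hold for all $n$ with $G_*$ replaced by $1+C\sum_{k\ge1}k\av{P_k^2}$.
\end{corollary}

\subsection*{Sharpness, and what remains open}
Let $G_{\rm best}(\Omega)$ be the smallest factor for which \eqref{eq:main} holds for all $n$. Then Theorem~\ref{th:D} says
\[
1+\delta\le G_{\rm best}\le1+C_d\delta .
\]
The linear dependence on $\delta$ is also optimal for each $n$ separately. Indeed, adjoining many tiny disjoint balls to $\B$ leaves its first $n$ eigenvalues unchanged, so that the ratio of the two sums in \eqref{eq:main} equals $1+\delta$, and $\delta$ can take any positive value.

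The ideal statement would be $G_{\rm best}=1+\delta$, meaning that the ball maximizes $(\lambda_1+\dots+\lambda_n)/\lambda_1$. We do not prove this. The case $n=2$ is the theorem of Ashbaugh and Benguria \cite{AB92}. The case $n=d+1$ is the sum conjecture of Payne, P\'olya and Weinberger, which to our knowledge is open; see \cite{LTZ26}.

Our constants are not explicit, and so for short sums on a given starlike domain, $G$ may still be the better factor. Whether $G_0$ suffices when both $n$ and $G_0$ are below $N$ remains open in general. Section~\ref{sec:factors} shows that it does for plane domains with centroid at the origin. We do not treat Robin conditions.

\section{\bf Trial functions that are not orthogonal}

From now on $\nu_j$ denotes either $\lambda_j$ or $\mu_j$, with orthonormal eigenfunctions $\phi_j$, and $\Sigma_n=\nu_1+\dots+\nu_n$. Trial functions lie in $H^1_0(\Omega)$ or $H^1(\Omega)$, respectively. If $0\le t_j\le1$ and $\sum t_j<\infty$, then $\sum_j(\nu_j-\nu_n)t_j\ge\sum_{j\le n}(\nu_j-\nu_n)$, which means
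\begin{equation}\label{eq:bathtub}
\Sigma_n(\Omega)\le\sum_j\nu_jt_j+\nu_n\Big(n-\sum_jt_j\Big).
\end{equation}

\begin{lemma}\label{le:gram}
Let $\bv$ be a column of $n$ trial functions, and put
\[
M=\int_\Omega\bv\bv^\dagger\,dx,\qquad K=\int_\Omega D\bv\,D\bv^\dagger\,dx .
\]
Let $\nu_n\le\kappa$, and let $\Lambda$ be a symmetric matrix with $0\le\Lambda\le\kappa I$. Suppose $a,b\ge0$ are such that
\begin{equation}\label{eq:hyp}
|\tr Z(M-I)|\le a(|Z|+a),\qquad|\tr Z(K-\Lambda)|\le\kappa b(|Z|+a)
\end{equation}
for all symmetric $Z$ with $-I\le Z\le I$. Then
\[
\Sigma_n(\Omega)\le\tr\Lambda+\tr(K-\Lambda M)+\kappa(7a^2+3ab).
\]
\end{lemma}
\begin{proof}
Let $e_i$ be orthonormal eigenvectors of $M$, with eigenvalues $m_i\ge0$. Choose $Z=M-I-(M-2I)_+$, whose eigenvalues are $\zeta_i=\min\{m_i-1,1\}$. The number $\zeta_i(m_i-1)$ dominates both $\zeta_i^2$ and $(m_i-2)_+$. Thus the first hypothesis gives $|Z|^2\le a(|Z|+a)$, and then
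\[
|Z|\le2a,\qquad\tr(M-2I)_+\le3a^2 .
\]
The functions $w_i=(1-\zeta_i)^{1/2}\,e_i\cdot\bv$ are orthogonal, with squared norms $(1-\zeta_i)m_i=1-\zeta_i^2\le1$. By Bessel's inequality we may take $t_j=\sum_i(\int w_i\phi_j)^2$ in \eqref{eq:bathtub}, obtaining
\[
\Sigma_n(\Omega)\le\tr(I-Z)K+\kappa|Z|^2 .
\]
Finally,
\[
\tr(I-Z)K=\tr\Lambda+\tr(K-\Lambda M)+\tr\Lambda(M-2I)_+-\tr Z(K-\Lambda),
\]
and the last two terms total at most $3\kappa a^2+3\kappa ab$.
\end{proof}

\section{\bf Transplanting and averaging}

Fix $n$, with $n\ge2$ in the Neumann case, and put $z=n^{2/d}$. We use two standard facts:
\begin{equation}\label{eq:growth}
\mu_n(\Omega)\le\lambda_n(\Omega)\le(1+4/d)\,z\,\lambda_1(\Omega),\qquad c\,nz\le\Sigma_n(\B)\le C\,nz .
\end{equation}
The bound on $\lambda_n$ is due to Cheng and Yang \cite{CY07}, and holds for all open sets of finite volume by approximation. The bounds on $\Sigma_n(\B)$ follow from Weyl's law.

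Let $\bu$ be the column of the first $n$ orthonormal eigenfunctions of $\B$, and let $\Lambda$ be the diagonal matrix of their eigenvalues. For $U\in O(d)$, the column $\bu_U(x)=\bu(Ux)$ is another such system. Lemma~\ref{le:ball} in the Appendix gives
\begin{equation}\label{eq:pointwise}
|\bu_U|^2\le Cn,\qquad|D\bu_U|^2\le Cnz\qquad\text{on }\overline\B .
\end{equation}
Average with respect to Haar probability measure to define
\[
\cS=\int_{O(d)}D\bu_U^\dagger D\bu_U\,dU,\qquad q=\int_{O(d)}\bu_U^\dagger\Lambda\bu_U\,dU .
\]
By symmetry, $q=q(r)$ and $\cS=p(r)\xi\xi^\dagger+t(r)(I-\xi\xi^\dagger)$. The functions $p,t,q$ are bounded by $Cnz$.

The next proposition allows for a smooth diffeomorphism $\Psi$ of $\R^d$, assumed to satisfy $|D\Psi-I|\le\frac14$ everywhere and $\det D\Psi=1$ on $\B_2$. Put $\cA=(D\Psi^\dagger D\Psi)^{-1}$. For Theorems~\ref{th:D} and~\ref{th:N} we need only $\Psi=\mathrm{id}$, in which case the conclusion reads $\Sigma_n(\Omega)\le(1+C\e)\Sigma_n(\B)$.

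\begin{proposition}\label{pr:transplant}
Suppose $\lambda_1(\Omega)\le2d(d+2)$ and
\[
\int_{\Omega_g}\omega^2\,dx+\big||\Omega_g|-|\B|\big|\le\e .
\]
In the Neumann case assume $|\Omega\,\triangle\,\Psi(\Omega_g)|\le\e$. In the Dirichlet case assume there are $\chi\in H^1_{loc}(\R^d)$ with $0\le\chi\le1$ and $w_0\in H^1_0(\Omega)$ such that
\begin{equation}\label{eq:chi}
\chi\,(g-r)_+\le w_0\circ\Psi,\qquad
|\Omega_g\cap\{\chi<1\}|+\frac1z\int_{\Omega_g}|\nabla\chi|^2\,dx\le\e .
\end{equation}
Then
\[
\Sigma_n(\Omega)\le\Sigma_n(\B)+\int_\B\cS:(\cA-I)\,dx+Cnz\,\mathcal R,
\]
where
\[
\mathcal R=\e+\sqrt\e\,\|\cA-I\|_{L^2(\Omega_g)}+\int_{\Omega_g}(1+\omega)|\cA-\cA\circ T|\,dx .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: trial functions.} Fix $U$. Define $\bv$ by $\bv\circ\Psi=\bu_U(T)$ in the Neumann case and by $\bv\circ\Psi=\chi\,\bu_U(T)$ in the Dirichlet case. In the latter case $\bv\in H^1(\R^d)$, and $|\bv|$ is bounded by a multiple of $w_0$ because $\bu_U$ is Lipschitz and vanishes on $\Sp$. Hence the entries of $\bv$ lie in $H^1_0(\Omega)$.

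Let $W=DT\,\cA\,DT^\dagger$, and compare the matrices $M,K$ of Lemma~\ref{le:gram} with
\[
M_0=\int_{\Omega_g}\bu_U(T)\bu_U(T)^\dagger\,dx,\qquad
K_0=\int_{\Omega_g}D\bu_U(T)\,W\,D\bu_U(T)^\dagger\,dx .
\]
After the change of variable $\Psi$, the integrands differ only on a set of measure $O(\e)$, namely $\Omega_g\cap\{\chi<1\}$ or $\Psi^{-1}(\Omega)\triangle\Omega_g$. Use \eqref{eq:DT}, \eqref{eq:pointwise} and \eqref{eq:chi}, and recall that $DT$ is bounded off $\Omega_g$. We find that $M-M_0$ and $K-K_0$ have trace norms at most $Cn\e$ and $Cnz\e$, respectively.

\smallskip
\emph{Step 2: the hypotheses of Lemma~\ref{le:gram}.} Given $-I\le Z\le I$, let
\[
F=\bu_U^\dagger Z\bu_U,\qquad\mathcal F=D\bu_U^\dagger Z\,D\bu_U .
\]
Then $|F|\le Cn$ and $|\mathcal F|\le Cnz$. Orthogonality of the eigenfunctions and of their gradients gives the key bounds
\[
\int_\B F^2\le Cn\int_\B|Z\bu_U|^2=Cn|Z|^2,\qquad
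\int_\B|\mathcal F|^2\le Cnz\tr(Z\Lambda Z)\le Cnz^2|Z|^2 .
\]
So by \eqref{eq:L2},
\[
\|F(T)\|_{L^2(\Omega_g)}+z^{-1}\|\mathcal F(T)\|_{L^2(\Omega_g)}\le C\sqrt n\,\big(|Z|+\sqrt{n\e}\big).
\]
Meanwhile \eqref{eq:degree} shows
\[
\tr Z(M_0-I)=\int_{\Omega_g}(1-J)F(T),\qquad
\tr Z(K_0-\Lambda)=\int_{\Omega_g}\mathcal F(T):(W-JI).
\]
Here $|1-J|\le C\omega$ and $|W-JI|\le C(\omega+|\cA-I|+\omega^2)$. By Cauchy--Schwarz, Step~1 and \eqref{eq:growth}, the hypotheses \eqref{eq:hyp} hold with
\[
\kappa=Cz,\qquad a=C\sqrt{n\e},\qquad b=C\sqrt n\,\big(\sqrt\e+\|\cA-I\|_{L^2(\Omega_g)}\big).
\]
Thus $\Sigma_n(\Omega)\le\Sigma_n(\B)+\tr(K_0-\Lambda M_0)+Cnz\mathcal R$. Averaging over $U$ yields
\begin{equation}\label{eq:averaged}
\Sigma_n(\Omega)\le\Sigma_n(\B)+\int_{\Omega_g}\big[\cS(T):W-q(s)\big]\,dx+Cnz\mathcal R .
\end{equation}

\smallskip
\emph{Step 3: the contribution of $\cA-I$.} By \eqref{eq:DT},
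\[
\big|DT(\cA-I)DT^\dagger-J(\cA\circ T-I)\big|\le C\big(\omega|\cA-I|+\omega^2+(1+\omega)|\cA-\cA\circ T|\big).
\]
In view of \eqref{eq:degree}, the integral in \eqref{eq:averaged} therefore equals
\[
Q+\int_\B\cS:(\cA-I)\,dx+O(nz\mathcal R),
\]
where
\[
Q=\int_{\Omega_g}\big[p(s)|\nabla s|^2+(d-1)t(s)(s/r)^2-q(s)\big]\,dx .
\]
It remains to prove $|Q|\le Cnz\e$.

\smallskip
\emph{Step 4: cancellation of the linear terms.} Put
\[
\cL=p+(d-1)t-q,\qquad\alpha=2p-\cL,\qquad\beta=2t-\cL .
\]
If $-\Delta u=\nu u$, then the tensor $2\nabla u\otimes\nabla u-(|\nabla u|^2-\nu u^2)I$ is divergence free. Summing and averaging, we see that $\alpha\xi\xi^\dagger+\beta(I-\xi\xi^\dagger)$ is divergence free. This gives the Pohozaev identity
\begin{equation}\label{eq:poho}
\big(r^{d-1}\alpha(r)\big)'=(d-1)r^{d-2}\beta(r).
\end{equation}

Let $\rho_1=\partial_rs-1$ and $\rho_2=s/r-1$. These quantities and the tangential gradient of $s$ are $O(\omega)$ on $\Omega_g$, and $J=1+\rho_1+(d-1)\rho_2+O(\omega^2)$. Hence the integrand of $Q$ equals
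\[
\cL(s)J+\alpha(s)\rho_1+(d-1)\beta(s)\rho_2+O(nz\,\omega^2).
\]
The first term integrates to $\int_\B\cL=\tr\Lambda-\tr\Lambda=0$.

Next write $\alpha=\alpha_0+\alpha(1)$ and $\beta=\beta_0+\alpha(1)$. The constant parts contribute
\[
\alpha(1)\int_{\Omega_g}(J-1)\,dx+O(nz\e)=\alpha(1)\big(|\B|-|\Omega_g|\big)+O(nz\e)=O(nz\e).
\]
The pair $\alpha_0,\beta_0$ still satisfies \eqref{eq:poho}, and so on $\Omega_g$,
\begin{align*}
r^{1-d}\,\partial_r\big[s^{d-1}\alpha_0(s)(s-r)\big]
&=(s/r)^{d-1}\alpha_0(s)\rho_1+(d-1)(s/r)^{d-2}(\partial_rs)\beta_0(s)\rho_2\\
&=\alpha_0(s)\rho_1+(d-1)\beta_0(s)\rho_2+O(nz\,\omega^2).
\end{align*}
The expression in square brackets tends to zero at the origin, and it vanishes off $\Omega_g$ because $\alpha_0(1)=0$. Integrating along rays shows that the left side has integral zero over $\Omega_g$. Thus $|Q|\le Cnz\e$.
\end{proof}

\section{\bf Arbitrary domains --- proof of Theorems~\ref{th:D} and~\ref{th:N}}

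Normalize $|\Omega|=|\B|$, and write $\tau=\dt$. We use two theorems from \cite{BDV15} about open sets of this volume.
\begin{enumerate}
\item[(a)] (Main Theorem, with $q=1$.) Some translate of $\Omega$ satisfies $|\Omega\triangle\B|^2\le C\dt$.
\item[(b)] (Theorem 4.3.) For each $\rho\ge2$ there are $\hat\e,\hat\sigma>0$, depending on $d$ and $\rho$, with the following property. If $\Omega\subset\B_\rho$ has centroid $x_\Omega$, and
\[
\mathfrak a(\Omega)=\int_{\Omega\triangle(x_\Omega+\B)}\big|1-|x-x_\Omega|\big|\,dx\le\hat\e,
\]
then $\hat\sigma\,\mathfrak a(\Omega)\le\Tor(\B)-\Tor(\Omega)$.
\end{enumerate}

\subsection*{Reduction to small torsion deficit}
By \eqref{eq:growth}, $\Sigma_n(\Omega)\le C\lambda_1(\Omega)\Sigma_n(\B)$. This proves the $\delta$-version of \eqref{eq:main} when $\delta\ge1$. When $\delta\le1$ it follows from the $\dt$-version, by the Kohler-Jobin inequality $1+\dt\le(1+\delta)^{(d+2)/2}$; see \cite{KJ78}.

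Using the torsion function as a trial function shows
\begin{equation}\label{eq:polya}
\lambda_1(\Omega)\le|\Omega|/\Tor(\Omega)=d(d+2)(1+\tau).
\end{equation}
This proves the $\dt$-version when $\tau$ is bounded away from zero. So we may assume $\tau$ is smaller than a dimensional constant of our choice.

\subsection*{Reduction to a bounded set}
This step is a standard truncation, of the kind used in \cite[\S5]{BDV15}. Translate $\Omega$ as in (a). Let $w$ be its torsion function, which satisfies $w\le1/2d$ by Talenti's theorem \cite{T76}. For $k\ge1$ put
\[
\psi_k=\min\{1,(r-k)_+\},\qquad V_k=|\Omega\setminus\B_k|,\qquad I_k=\int_{\Omega\setminus\B_k}w\,dx .
\]
Testing the torsion equation against $\psi_k^2w$ gives
\[
\int|\nabla(\psi_kw)|^2=\int\big(\psi_k^2w+w^2|\nabla\psi_k|^2\big)\le2I_k\le V_k .
\]
The Saint-Venant inequality on $\Omega\setminus\overline{\B}_k$ then implies $I_{k+1}\le\int\psi_kw\le CV_k^{1+1/d}$. Using $(1-\psi_{k+1})w$ as a trial function for the torsional rigidity, we get
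\[
\Tor(\Omega)-\Tor(\Omega\cap\B_{k+2})\le\int|\nabla(\psi_{k+1}w)|^2\le CV_k^{1+1/d}.
\]
Also $\Tor(\Omega\cap\B_{k+2})\le\Tor(\B)-cV_{k+2}$ by Saint-Venant. Hence
\[
V_{k+2}\le C\tau+CV_k^{1+1/d}.
\]
Since $V_1\le C\tau^{1/2}$ and $(1+1/d)^d\ge2$, after $d$ iterations we reach $V_{2d+1}\le C\tau$. Thus intersecting $\Omega$ with $\B_{2d+3}$ lowers its volume and its torsional rigidity by at most $C\tau$.

Dilate both $\Omega$ and this subset by a factor $1+O(\tau)\ge1$, chosen to give the subset volume $|\B|$. Call the results $\Omega'\supset\Omega''$. Then $\Omega''$ lies in a fixed ball and $|\Omega''\triangle\B|\le C\tau^{1/2}$. So its centroid is $O(\tau^{1/2})$ and $\mathfrak a(\Omega'')\le C\tau^{1/2}$, and (b) applies. After translating the centroid of $\Omega''$ to the origin, we have
\begin{equation}\label{eq:small}
|\Omega'\setminus\Omega''|+\big[\Tor(\B)-\Tor(\Omega'')\big]+\int_{\Omega''\triangle\B}|1-r^2|\,dx\le C\tau .
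\end{equation}
It suffices to prove $\Sigma_n(\Omega')\le(1+C\tau)\Sigma_n(\B)$.

\subsection*{The harmonic radius function}
Now let $w$ be the torsion function of $\Omega''$, and define
\[
h=r^2+2dw .
\]
Expanding the square and using $\int x\cdot\nabla w=-d\int w$ gives the classical identity
\begin{equation}\label{eq:identity}
\frac14\int_{\Omega''}|\nabla h|^2\,dx=\int_{\Omega''}r^2\,dx-d^2\Tor(\Omega''),
\end{equation}
valid on any bounded open set. The right side vanishes for $\B$, and $|\Omega''|=|\B|$. So it is at most $C\tau$ by \eqref{eq:small}.

We also need an $L^2$ bound. Since $(h-1)^2-(r^2-1)^2\in H^1_0(\Omega'')$,
\[
\int_{\Omega''}\operatorname{div}\big((h-1)^2x\big)\,dx=\int_{\Omega''}\operatorname{div}\big((r^2-1)^2x\big)\,dx .
\]
The integrand on the right has integral zero over $\B$, and is bounded by $C|1-r^2|$ on $\Omega''\cup\B$. So the right side is $O(\tau)$. The left side equals $d\int(h-1)^2+2\int(h-1)\,x\cdot\nabla h$. By Cauchy--Schwarz,
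\begin{equation}\label{eq:h}
\int_{\Omega''}\big(|\nabla h|^2+(h-1)^2\big)\,dx\le C\tau .
\end{equation}

\subsection*{Conclusion}
Choose $\Psi=\mathrm{id}$ and
\[
g=\max\big\{\tfrac12,\min\{\sqrt h,\tfrac32\}\big\},\qquad\chi=\min\{1,(4h-1)_+\}.
\]
Because $h>r^2$ on $\Omega''$ and $h=r^2$ elsewhere, we have $\Omega_g=\B_{1/2}\cup(\Omega''\cap\B_{3/2})$ up to a null set. Hence $|\Omega_g\triangle\Omega''|+|\Omega_g\triangle\Omega'|\le C\tau$ by \eqref{eq:small}.

On $\Omega''$ we have $\omega+|\nabla\chi|\le C(|\nabla h|+|h-1|)$. On $\B_{1/2}\setminus\Omega''$ we have $g=\frac12$ and $\chi=0$, so both gradients vanish a.e.\ there. Also $g\le2^{-1/2}$ wherever $\chi<1$. Thus \eqref{eq:h} gives
\[
\int_{\Omega_g}\big(\omega^2+|\nabla\chi|^2\big)\,dx+|\Omega_g\cap\{\chi<1\}|\le C\tau .
\]
Where $\chi>0$ we have $\frac12\le g\le\sqrt h$, and so $g-r\le2(h-r^2)=4dw$. Lastly $\lambda_1(\Omega')\le2d(d+2)$ by \eqref{eq:polya}.

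Therefore Proposition~\ref{pr:transplant} applies to $\Omega'$ with $\e=C\tau$, under either boundary condition. This proves \eqref{eq:main} and its Neumann analogue. Since $G_*$ does not depend on $n$, the statements about $\Phi$ follow by majorization \cite[\S3.17]{HLP}, after the zero eigenvalue is discarded in the Neumann case. \qed

\section{\bf Starlike domains --- proof of Theorem~\ref{th:star}}

Normalize $|\Omega|=|\B|$, so that $\av{R^d}=1$, and write $G_0=1+\eta^2$.

\subsection*{Domains far from the ball}
We use the plane wave argument of Kr\"oger \cite{K92}, with a weight as in Harrell, Provenzano and Stubbe \cite{HPS21}. Take a nonzero trial function $\varphi$ with $0\le\varphi\le1$, and let
\[
t_j=(2\pi)^{-d}\int_{|k|<\rho}\Big|\int_\Omega\varphi\phi_je^{ik\cdot x}\,dx\Big|^2dk .
\]
Plancherel's theorem gives $t_j\le1$. By Parseval's identity, $\sum t_j=n$ if we choose $\rho^d=(2\pi)^dn/(|\B|\,\|\varphi\|_2^2)$, and then $\sum\nu_jt_j=n\|\nabla\varphi\|_2^2/\|\varphi\|_2^2+nd\rho^2/(d+2)$. So \eqref{eq:bathtub} yields
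\begin{equation}\label{eq:far}
\Sigma_n(\Omega)\le n\frac{\|\nabla\varphi\|_2^2}{\|\varphi\|_2^2}+\Big(\frac{|\B|}{\|\varphi\|_2^2}\Big)^{2/d}\mathcal W_n,\qquad
\mathcal W_n=\frac{4\pi^2d}{d+2}|\B|^{-4/d}nz .
\end{equation}
Note that $\mathcal W_n/\Sigma_n(\B)\to1$ by Weyl's law.

For part (ii) in the Neumann case, take $\varphi=1$ to get $\Sigma_n(\Omega)\le C\Sigma_n(\B)$. In the Dirichlet case, take $\varphi=F(x/R)$ with $F$ the ground state of $\B$, scaled to have maximum $1$. For $n\ge2$ we have $n\lambda_1(\B)\le(1-c)\Sigma_n(\B)$. So \eqref{eq:PS} and \eqref{eq:far} give
\[
\Sigma_n(\Omega)\le\big((1-c)G_0+C\big)\Sigma_n(\B),
\]
which is enough when $G_0$ is large. The case $n=1$ is the inequality $1+\delta\le G_0$. This proves (ii).

Next fix $\eta_0>0$. Choose a radial cutoff $F\in C_c^\infty(\B)$ with $0\le F\le1$ and $(|\B|/\|F\|_2^2)^{2/d}<1+\eta_0^2/4$. With $\varphi=F(x/R)$, the first term in \eqref{eq:far} is at most $C_FG_0z^{-1}\Sigma_n(\B)$. Hence
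\[
\Sigma_n(\Omega)\le(1+\eta^2/2)\Sigma_n(\B)\qquad\text{whenever }\eta\ge\eta_0\text{ and }n\ge N(d,\eta_0).
\]
It remains to prove (i) for small $\eta$ and large $n$.

We will fix a large integer $L\ge6$ and then a small number $\sigma\le1/(4L)$. Constants $C_L$, and those implicit in $O_L$, may depend on $L$. The symbol $o(1)$ denotes a quantity tending to zero as $\eta\to0$ and $n\to\infty$ with $L,\sigma$ fixed, uniformly in $\Omega$. We write $o(\eta^2)$ for $o(1)\eta^2$.

\subsection*{Truncating the radius function}
Let $E=\{\xi\in\Sp:|R-1|>\sigma/2\}$, and let $P$ be $R-1$ truncated to the interval $[-\sigma,\sigma]$. We claim
\begin{equation}\label{eq:trunc}
\|P\|_{H^1(\Sp)}\le C\eta,\qquad\int_E(1+R^d)\,dS=o(\eta^2).
\end{equation}
If $d=2$ then $\av{|\nabla\log R|^2}=\eta^2$, and $R=1$ somewhere. So $|R-1|\le C\eta$, the set $E$ is empty, and the claim follows.

If $d\ge3$, put $f=R^{(d-2)/2}$ and $\ell=2d/(d-2)$. The sharp Sobolev inequality on $\Sp^{d-1}$ \cite{Be93} says
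\[
1=\av{f^\ell}^{2/\ell}\le\av{f^2}+\frac{4}{(d-2)(d-1)}\av{|\nabla f|^2},
\]
whereas $G_0=\av{f^2}+4(d-2)^{-2}\av{|\nabla f|^2}$. Subtracting shows $\|\nabla f\|_2\le C\eta$. Then $\|f-1\|_\ell\le C\eta$ by the Sobolev--Poincar\'e inequality and $\av{f^\ell}=1$. The claim follows, because $|P|\le C|f-1|$, $|\nabla P|\le C|\nabla f|$, $\ell>2$, and $1+R^d\le C_\sigma|f-1|^\ell$ on $E$.

Thus the domain $\Omega^P=\{r<1+P\}$ satisfies $|\Omega\triangle\Omega^P|=o(\eta^2)$. Taylor expansion in $\av{(1+P)^d}=1+o(\eta^2)$ gives
\[
\av P=-\tfrac{d-1}2\av{P^2}+O(\sigma\eta^2)+o(\eta^2),
\]
and hence
\[
\av{R^{d-2}}=1-(d-2)\av{P^2}+O(\sigma\eta^2)+o(\eta^2).
\]
Also $|\nabla P|^2\le(1+C\sigma)R^{d-4}|\nabla R|^2$. Substituting into the definition of $G_0$, we obtain
\begin{equation}\label{eq:modes}
\sum_{k\ge1}b_k\av{P_k^2}\le\big(1+C\sigma+o(1)\big)\eta^2,\qquad b_k=k^2+(k-1)(d-2).
\end{equation}
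Split $P=P^\flat+P^\sharp$, where $P^\flat=P_1+\dots+P_L$. Since $P_0=O(\eta^2)$,
\begin{equation}\label{eq:high}
\|\nabla P^\sharp\|_2\le C\eta,\qquad\|P^\sharp\|_2\le\big(C/L+o(1)\big)\eta .
\end{equation}

\subsection*{The low modes}
We produce these by an incompressible flow. Write $\cE(X)=\frac12(DX+DX^\dagger)$. Let $p_k$ be the homogeneous harmonic polynomial equal to $P_k$ on $\Sp$. The field $X_k=\nabla p_k/k$ is divergence free and has normal component $P_k$. A homogeneous harmonic polynomial $p$ of degree $j$ satisfies
\begin{equation}\label{eq:harm}
\int_\B|\nabla p|^2=j\int_\Sp p^2,\qquad\int_\Sp|\nabla p|^2=j(2j+d-2)\int_\Sp p^2 .
\end{equation}
Therefore
\[
\frac2{d|\B|}\int_\B|\cE(X_k)|^2=c_k\av{P_k^2},\qquad c_k=4(k-1)+\frac{2(k-1)}k(d-2).
\]
Here $c_k\le\frac89b_k$ for $k\ne2$, but $c_2=b_2$.

So we modify $X_2$. Write $p_2=x\cdot Hx$ with $H$ symmetric and traceless, and let
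\[
Y=\big((d+2)r^2-d\big)Hx-2(x\cdot Hx)x .
\]
This field is divergence free, and on $\Sp$ it equals twice the tangential part of $H\xi$. Thus
\[
\int_\B\cE(Y):H=\int_\Sp Y\cdot H\xi>0\qquad\text{if }H\ne0 .
\]
Redefine $X_2=Hx-t_0Y$, with $t_0=t_0(d)>0$ small. This makes $c_2$ strictly smaller than $b_2$. We have used Schur's Lemma, by which every $O(d)$-invariant quadratic form in $P_2$ is a multiple of $\av{P_2^2}$.

Schur's Lemma also eliminates cross terms between different degrees. Hence $X=X_1+\dots+X_L$ satisfies
\begin{equation}\label{eq:strain}
\frac2{d|\B|}\int_\B|\cE(X)|^2\le\big(\theta_0+C\sigma+o(1)\big)\eta^2
\end{equation}
by \eqref{eq:modes}, where $\theta_0<1$ depends only on $d$.

Cut $X$ off smoothly outside $\B_3$, and let $\Psi$ be its time-one flow. Then $\Psi-\mathrm{id}=O_L(\eta)$ in $C^2(\R^d)$. On $\B_2$ we have $\det D\Psi=1$ and $\Psi=\mathrm{id}+X+O_L(\eta^2)$, and
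\[
\cA=I-2\cE(X)+\cB+O_L(\eta^3)\qquad\text{in }C^1(\B_2),
\]
where the smooth matrix field $\cB$ depends quadratically on $P^\flat$. The second order term in $\tr\log\cA=0$ gives $\tr\cB=2|\cE(X)|^2$.

The integral $\int_\B\cS:\cE(X_k)$ is an $O(d)$-invariant linear functional of $P_k$, and so it vanishes for $k\ge1$. To the quadratic term we apply the local Weyl law in Lemma~\ref{le:ball}. The convergence is uniform because $\cB$ lies in a fixed finite dimensional space. Together with \eqref{eq:strain}, this gives
\begin{equation}\label{eq:mainterm}
\int_\B\cS:(\cA-I)\,dx\le\big(\theta_0+C\sigma+o(1)\big)\eta^2\,\Sigma_n(\B).
\end{equation}

\subsection*{The high modes}
Let $\beta_1(r)$ rise linearly from $0$ to $1$ on $[1-2/L,1-1/L]$, and let $\beta_2(r)$ do so on $[1-4\sigma,1-2\sigma]$. Both are constant to either side. Define
\[
g=1+\beta_1\,P^\sharp\circ\Psi+\beta_2\,\Theta,\qquad\Theta=P^\flat\circ\Psi-|\Psi|+r .
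\]
For small $\eta$ we have $|g-1|\le\sigma+C_L\eta\le2\sigma$. When $r\ge1-2\sigma$,
\[
g-r=1+P\circ\Psi-|\Psi| .
\]
When $r<1-2\sigma$, the left side is positive and the right side is at least $\sigma/2$. Hence $\Psi(\Omega_g)=\Omega^P$, and $\Omega_g\subset\B_{1+2\sigma}$.

On $\Sp$ we have $\Theta=O_L(\eta^2)$, because $X\cdot\xi=P^\flat$ there. Also $|\nabla\Theta|\le C_L\eta$ for $\frac12\le r\le2$. So for $\eta\le\sigma$, the function $\beta_2\Theta$ is $O_L(\sigma\eta)$ on $\Omega_g$ and has gradient $O_L(\eta)$. It is supported there in a shell of thickness $6\sigma$. The term $\beta_1P^\sharp\circ\Psi$ is supported there in a shell of thickness at most $3/L$. By \eqref{eq:high},
\begin{align}
\int_{\Omega_g}\omega^2\,dx&\le\big(CL^{-1}+C_L\sigma+o(1)\big)\eta^2,\label{eq:omega}\\
\|g-1\|_{L^2(\Omega_g)}&\le\big(CL^{-3/2}+C_L\sigma+o(1)\big)\eta .\label{eq:gL2}
\end{align}

In the Dirichlet case take $\chi=\min\{1,2(P\circ\Psi+\sigma)/\sigma\}$. This function is identically $1$ if $d=2$, and it lies in $H^1_{loc}$ if $d\ge3$. By \eqref{eq:trunc},
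\[
|\Omega_g\cap\{\chi<1\}|=o(\eta^2),\qquad\frac1z\int_{\Omega_g}|\nabla\chi|^2\le\frac{C\eta^2}{z\sigma^2}=o(\eta^2).
\]
Since $1+P\le R$ wherever $P>-\sigma$, the first condition in \eqref{eq:chi} holds with $w_0$ a multiple of $(1-r/R)_+$. Finally, $\lambda_1(\Omega)\le G_0\lambda_1(\B)\le2d(d+2)$. So under either boundary condition, Proposition~\ref{pr:transplant} applies with $\e$ of the form on the right of \eqref{eq:omega}.

\subsection*{The remainder}
By \eqref{eq:strain} and the thinness of $\Omega_g\setminus\B$,
\[
\|\cA-I\|_{L^2(\Omega_g)}\le\big(C+C_L\sqrt\sigma+o(1)\big)\eta .
\]
Next, $|x-T(x)|\le C|g-1|$ on $\Omega_g$, and $T$ preserves rays. Therefore
\[
|\cA-\cA\circ T|\le C|g-1|\,\mathcal N(\xi),\qquad\mathcal N(\xi)=\sup_{r\le1+2\sigma}|D\cA(r\xi)|\le C_L\eta .
\]
In particular $\int_{\Omega_g}\omega|\cA-\cA\circ T|\le C_L\eta\e=o(\eta^2)$.

For the remaining integral we need the dependence on $L$. Each $D^2X_k$ is homogeneous, $(1+2\sigma)^L\le C$, and \eqref{eq:harm} gives $\|D^2X_k\|_{L^2(\Sp)}\le Ck^2\|P_k\|_2$. By the triangle inequality, Cauchy--Schwarz and \eqref{eq:trunc},
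\[
\|\mathcal N\|_{L^2(\Sp)}\le C\sum_{k=1}^Lk^2\|P_k\|_2+C_L\eta^2\le\big(CL^{3/2}+o(1)\big)\eta .
\]
Within $\Omega_g$, the function $g-1$ is supported in a shell of thickness at most $3/L$. On that shell $\mathcal N$ has $L^2$-norm at most $(CL+o(1))\eta$. Now \eqref{eq:gL2} bounds $\int_{\Omega_g}|\cA-\cA\circ T|$ by $(CL^{-1/2}+C_L\sigma+o(1))\eta^2$.

Combining these estimates with \eqref{eq:mainterm}, we get
\[
\frac{\Sigma_n(\Omega)}{\Sigma_n(\B)}\le1+\big(\theta_0+CL^{-1/2}+C_L\sqrt\sigma+o(1)\big)\eta^2 .
\]
Choose $L$, then $\sigma$, then $\eta_0$ and $N$, so that the coefficient of $\eta^2$ is at most $\theta=(1+\theta_0)/2$ when $\eta\le\eta_0$ and $n\ge N$. Since $\theta\ge\frac12$, the case $\eta\ge\eta_0$ was settled above, after enlarging $N$. This proves (i). \qed

\section{\bf Properties of the geometric factors}\label{sec:factors}

\subsection*{The torsion deficit and the $H^{1/2}$-norm: proof of Corollary~\ref{co:perturb}}
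Let $\widetilde P$ be the harmonic extension of $P$ to $\B$. Then $|\widetilde P|\le\frac12$ and $\int_\B|\nabla\widetilde P|^2=|\Sp|\sum k\av{P_k^2}$. With $R=1+P$, the function $(1+\widetilde P(x/R))^2$ equals $r^2$ on $\partial\Omega$. The map $x/R$ is bi-Lipschitz with dimensional constants. So the Dirichlet principle and identity \eqref{eq:identity}, applied on $\Omega$, give
\[
\int_\Omega r^2\,dx-d^2\Tor(\Omega)\le C\sum_{k\ge1}k\av{P_k^2}.
\]
If $\Omega^*$ is the centered ball of the same volume, then $\int_\Omega r^2\ge\int_{\Omega^*}r^2=d^2\Tor(\Omega^*)$. Also $\Tor(\Omega)\ge\Tor(\B_{1/2})$. Hence $\dt\le C\sum k\av{P_k^2}$, and Theorems~\ref{th:D} and~\ref{th:N} apply. \qed

\subsection*{Plane domains with centroid at the origin}
For these domains the conclusion of Theorem~\ref{th:star}(ii) holds with no restriction on $G_0$. This follows from \cite{LS14} and the next observation.

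\begin{proposition}
If a Lipschitz-starlike plane domain has its centroid at the origin, then $G_1\le G_0$.
\end{proposition}
\begin{proof}
Scale the area to $\pi$, and parametrize the boundary as $x(\phi)$, where $d\phi=R^2d\theta$ and $0\le\phi\le2\pi$. Polar coordinates give
\[
G_1=\frac1{2\pi}\int|x|^2\,d\phi,\qquad G_0=\frac1{2\pi}\int|x'(\phi)|^2\,d\phi,\qquad\int x\,d\phi=3\int_\Omega x\,dx=0 .
\]
Now apply Wirtinger's inequality.
\end{proof}

\appendix
\section{\bf Eigenfunctions of the ball}

The following facts are standard. We include short proofs because uniformity in $n$ is essential above.

\begin{lemma}\label{le:ball}
Under either boundary condition, \eqref{eq:pointwise} holds. Further, for each smooth symmetric matrix field $\cB$ on $\overline\B$,
\[
\lim_{n\to\infty}\frac1{\Sigma_n(\B)}\int_\B\cS:\cB\,dx=\frac1{d|\B|}\int_\B\tr\cB\,dx .
\]
\end{lemma}
\begin{proof}
Let $f=e\cdot\bu_U$ for a unit vector $e\in\R^n$. Each $\Delta^if$ satisfies the boundary condition and has $L^2$-norm at most $(Cz)^i$. So $\|f\|_{H^{2d}}\le Cz^d$ by elliptic regularity. For $i=0,1$, the Gagliardo--Nirenberg inequality gives
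\[
\|D^if\|_\infty\le C\|f\|_{H^{2d}}^{(i+d/2)/2d}\le Cz^{i/2}\sqrt n .
\]
Taking the supremum over $e$ proves \eqref{eq:pointwise}.

For small real $t$, let $\Sigma_n^t$ be the eigenvalue sum of the form $\int_\B\nabla u\cdot(I+t\cB)\nabla u$. Use the entries of $\bu_U$ as orthonormal trial functions and average over $U$, to get
\[
\Sigma_n^t\le\Sigma_n(\B)+t\int_\B\cS:\cB\,dx .
\]
By Weyl's law,
\[
\lim_{n\to\infty}\frac{\Sigma_n^t}{\Sigma_n(\B)}=\Big(\frac1{|\B|}\int_\B\det(I+t\cB)^{-1/2}\,dx\Big)^{-2/d}=1+\frac t{d|\B|}\int_\B\tr\cB\,dx+O(t^2).
\]
Letting $t\to0$ from each side proves the limit formula.
\end{proof}

\end{document}
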